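\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbf Z}
\def\N{\mathbf N}
\def\eps{\varepsilon}
\newcommand{\st}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\title{Simplicity of Bounded Constructions, Mild Mixing,\\ and Limits of Off-Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

We describe all ergodic self-joinings of bounded rank-one constructions. The totally
ergodic constructions, rigid or not, are simple and prime. Arbitrarily slow growth of
the spacers alone, or of the cuts alone, allows mild mixing without minimal
self-joinings. We also give a weakly mixing rank-one map with an ergodic self-joining
that is not a limit of off-diagonals, which answers a question of King.

\section{Introduction}

Ryzhikov \cite{R} showed that a bounded, non-rigid, totally ergodic rank-one construction
has minimal self-joinings (MSJ). Other proofs are due to Gao and Hill \cite{GH2} (without
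spacers over the last column) and to Danilenko \cite{D}. For rigid bounded constructions
the classification in \cite[Theorem M]{D} gives information on eigenvalues, but not on
joinings. Simplicity was proved for a particular rigid map by del Junco and Rudolph
\cite{JR2}.

Theorem 1 removes both non-rigidity and total ergodicity. An ergodic self-joining of a
bounded construction is a graph or an ergodic component of $\mu\times\mu$. We also find
the centralizer and the factors. As in \cite{JRS,JR2}, a bounded slip between two orbits
(a ``break'') gives the joining an extra invariance. The new point is a count. When we pass
from a high tower to lower ones, a fixed proportion of the blocks that fall out of
alignment produce breaks. So a joining without breaks stays aligned and is a graph.

Can boundedness be weakened? Chaika and Robertson \cite{CR} answered Thouvenot's question
by a mildly mixing rank-one map without MSJ. Their construction uses unbounded numbers of
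columns and of removed levels. Theorem 2 shows that neither of the two bounds can be
relaxed at all, even if the other is kept. The example is Chacon's map with three columns
in which the middle spacer is occasionally made longer. Building a joining by repeated
averaging of off-diagonals is an idea of Chaika and Eskin \cite{CE}, also used in \cite{CR}.
We obtain mild mixing by a spectral argument.

King \cite[p.~382]{K} asked whether every ergodic self-joining of a rank-one map is a limit
of off-diagonals. This is Problem 4 of \cite{R} and is listed as open in \cite{CR}. The
answer is yes for graphs \cite{K} and for flat roofs (King, see \cite{JRR}). In general one
gets at least half of the joining in a limit \cite{JRR}. Theorem 3 gives a negative answer,
by a three-point extension of a bounded construction.

\section{Rank-one constructions}

The tower $X_j$ consists of the levels $E_j,TE_j,\dots,T^{h_j-1}E_j$. At stage $j$ it is cut
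into $r_j\ge2$ equal columns, $s_j(i)$ spacers are put over the $i$-th column, and the columns
are stacked to form $X_{j+1}$. The union $X$ of the towers carries an invariant probability
$\mu$. We identify points with nested sequences of levels. Equivalently, $T$ has rank one if
the levels of some sequence of Rokhlin towers approximate every measurable set \cite{F}.
The construction is {\it bounded} if $r_j,s_j(i)\le R_0$ for all $i,j$.

Let $u_j(x)\in\{0,\dots,h_j-1\}$ be the level of $x$, and $u_j(x)=*$ outside $X_j$.
A {\it $j$-block} of $x$ is an interval of $h_j$ times during which the orbit of $x$ climbs
$X_j$. Consecutive blocks are separated by {\it gaps}. If no spacers are put over the last
column, a stage is described by its {\it gap word} $(s_j(1),\dots,s_j(r_j-1))$. A word is
{\it primitive} if it is not a proper power.

The following normal form is related to the canonical sequences of \cite{GH1}.

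\st{LEMMA 1}{Let $T$ be bounded and not an odometer, and put $R=\max(12,2R_0)$. Then $T$ is
given by a construction without spacers over the last columns, with heights $H_k$, cuts $q_k$
and gap words $w_k$, such that:

(a) each stage is short ($q_k\le R$) or long ($q_k>R$ and $w_k$ is constant);

(b) letters of $w_k$ and $w_l$ differ by at most $R(|k-l|+1)$;

(c) $w_{k+1}$ has a letter $\gamma$ for which $w_k\gamma$ is primitive.}

Proof. Remove from $X_j$ its top $e_j=\sum_{l<j}s_l(r_l)$ levels. The shortened towers still
increase to $X$, and their gaps are $e_j+s_j(i)$, $i<r_j$. Gaps of equal or consecutive
stages differ by at most $2R_0$.

If a non-constant gap word $w$ satisfies $w\gamma=(v\gamma)^e$ with $e\ge2$, split the stage
into two, with words $v$ and $\gamma^{e-1}$. Both have fewer columns. After finitely many
splittings each word $w$ is constant, or $w\gamma$ is primitive for every $\gamma$. Now merge
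each maximal run of stages with constant words on the same letter. The runs are finite,
since otherwise $T$ is an odometer. Properties (a) and (b) are clear. If $w_k$ is constant,
then $w_{k+1}$ contains a different letter, which gives (c). \hfill$\square$

\medskip
In Sections 3--6, towers and blocks refer to this normal form, and constants in $O(1)$
depend only on $R$. Put $p_k=H_k+w_k(1)$. By (a) and (b),
\begin{equation}\label{p}
w_k(i)=o(H_k),\qquad p_{k+1}=q_kp_k+O(1).
\end{equation}
A gap between consecutive $(k+1)$-blocks is {\it marked} if it lies inside a $(k+2)$-block
and its length $\gamma$ makes $w_k\gamma$ primitive. Every $(k+2)$-block contains a marked
gap. If stage $k+1$ is long, all these inner gaps are marked. Hence any $R$ consecutive
gaps between $(k+1)$-blocks include a marked one.

\section{Joinings}

A self-joining is a $T\times T$-invariant measure on $X\times X$ with marginals $\mu$. Each $S$
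in the centralizer $C(T)$ gives a graph joining, and the powers of $T$ give the
off-diagonals. The map $T$ is {\it 2-simple} if its only ergodic self-joinings are graphs
and $\mu\times\mu$. It has MSJ (of order 2) if in addition $C(T)=\{T^n\}$. It is {\it simple}
if every ergodic self-joining of any finite order is a product of graph joinings, and
{\it prime} if it has no non-trivial proper factors. It is {\it mildly mixing} if
$f\circ T^{m_i}\to f$ in $L_2$, with $m_i\to\infty$, holds only for constant $f$.

All ergodic self-joinings of an odometer are graphs, so we leave this case aside.

\st{THEOREM 1}{Let $T$ be a bounded construction which is not an odometer.

(i) Every ergodic self-joining of $T$ is the graph of an element of $C(T)$ or one of the
finitely many ergodic components of $\mu\times\mu$.

(ii) Every proper factor of $T$ is finite.

(iii) $C(T)/\{T^n\}$ is isomorphic to the group of integer sequences $(\tau_k)$ with
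$\sum|\tau_k|/q_k<\infty$, modulo finitely supported sequences.

If $T$ is totally ergodic, it is weakly mixing, simple and prime. It then has MSJ if
$(q_k)$ is bounded, and is rigid otherwise.}

Simple systems without a common factor are disjoint \cite{JR1}. So any two totally ergodic
bounded constructions are isomorphic or disjoint.

\section{Local breaks give extra invariance}

A pair $(x,y)$ has a {\it $C$-break of order $k$} if there are an interval $I$ of
$L\ge H_k/4$ integers, and integers $a,d$ with $0<|d|\le C$, such that
$I\cup(I+a)\subset[-CL,CL]$ and
$$u_k(T^{t+a}x)=u_k(T^tx),\qquad u_k(T^{t+a}y)=u_k(T^{t+d}y)\qquad(t\in I).$$
The next lemma is the argument of \cite{JRS}.

\st{LEMMA 2}{Let $\nu$ be an ergodic self-joining, not absolutely continuous with respect to
$\mu\times\mu$. For every $C$, $\nu$-almost every pair has $C$-breaks of only finitely many
orders.}

Proof. Suppose a generic pair has breaks of infinitely many orders, with the same $d$.
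Ergodic averages over intervals of length $L\to\infty$ inside $[-CL,CL]$ converge to the
integral. Comparing $I+a$ with $I$ gives $\nu(A\times B)=\nu(A\times T^{-d}B)$ for all levels
$A,B$. Thus $\nu$ is $Id\times T^d$-invariant. The ergodic components of $T^d$ have measure
at least $1/|d|$, so averaging the second coordinate gives
$\nu(A\times B)\le|d|\mu(A)\mu(B)$. This is a contradiction. \hfill$\square$

\st{LEMMA 3}{Fix $C$ and let $k$ be large. Suppose consecutive $k$-blocks of $x$ start at
$\alpha<\alpha'$, and consecutive $k$-blocks of $y$ at $\beta<\beta'$, all in $[-CH_k,CH_k]$.
Suppose $|\alpha-\beta|\le 2H_k/3$, and $d=(\alpha'-\alpha)-(\beta'-\beta)$ satisfies
$0<|d|\le C$. Then $(x,y)$ has a $4(C+1)$-break of order $k$.}

Proof. Take $a=\alpha'-\alpha$ and $I=[\alpha,\alpha+H_k)\cap[\beta-d,\beta-d+H_k)$.
\hfill$\square$

\st{LEMMA 4}{There is $C_0$ such that the following holds for large $k$. Let two consecutive
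$(k+1)$-blocks of $x$ be separated by a marked gap, and let their translates by $m$ be
$(k+1)$-blocks of $y$. Suppose
$$m=\tau p_k+m',\qquad |m'|\le p_k/2,\qquad 0<|\tau|\le(q_k+1)/2 .$$
Then $(T^tx,T^ty)$ has a $C_0$-break of order $k$ for every $t$ in the following $k$-blocks
of $x$:

-- all those of the second $(k+1)$-block, if stage $k$ is short;

-- the first $\tau$ of the second $(k+1)$-block, if it is long and $\tau>0$;

-- the last $|\tau|$ of the first $(k+1)$-block, if it is long and $\tau<0$.}

Proof. Write $q=q_k$, $p=p_k$, and let $\gamma$ be the length of the marked gap.

{\it Short stage.} The gaps between the $2q$ $k$-blocks form the word $W=w_k\gamma w_k$, of
length $2q-1$ and period $q$. Note that $|\tau|<q$. If $W$ also had period $|\tau|$, it would
have period $\gcd(q,\tau)$ by the Fine--Wilf theorem, and $w_k\gamma$ would not be primitive.
So $W(i+\tau)\ne W(i)$ for some $i$. Block $i+\tau$ of $x$ and block $i$ of $y$ start at
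distance $|m'|+O(1)\le2H_k/3$. The gaps after them differ by a non-zero bounded amount.
Apply Lemma 3.

{\it Long stage.} By time reversal assume $\tau>0$. Let the first $(k+1)$-block of $x$ start
at $0$, and put $e=\gamma-w_k(1)$, so that $0<|e|\le2R$. The $k$-blocks of $x$ start at $ip$
for $0\le i<q$, and at $ip+e$ for $q\le i<2q$. Set
$$n=\lceil\tau/2\rceil,\quad L=\lceil\tau p/3\rceil,\quad I=[(q-n)p,(q-n)p+L),\quad a=np+e.$$
Then $I$ lies in the first $(k+1)$-block of $x$, $I+a$ lies in the second, and the levels
$u_k$ of $x$ agree on them.

We have $q-n\ge\tau+1$ and $\tau p/2\le m\le(\tau+\frac12)p$. So, for large $k$, both $I+e$
and $I+a$ lie in the first $(k+1)$-block $[m,m+qp-w_k(1))$ of $y$. There the levels $u_k$ of
$y$ are $p$-periodic, and $a-e=np$. This is a break with $d=e$. All times involved,
including $t$, are within $2\tau p\le6L$ of $qp$. \hfill$\square$

\section{Joinings without breaks are graphs}

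Call an integer sequence $(m_k)$, defined for large $k$, {\it admissible} if
$$m_{k+1}=m_k+\tau_kp_k,\qquad \tau_k\in\Z,\qquad \sum|\tau_k|/q_k<\infty .$$

\st{LEMMA 5}{For $\nu$ as in Lemma 2 there is an admissible sequence with
$$\nu\{(x,y):u_k(T^{m_k}y)=u_k(x)\ne*\}\to1.$$}

Proof. Let $B_N$ be the set of pairs having a $C_0$-break of some order at least $N$. By
Lemma 2, $\nu(B_N)\to0$.

{\it Alignment in a high tower.} Fix $D$ with $4(R+2)2^{-D}<1/2$. Let $Z_M$ be the set of
pairs such that, for both points, time $0$ lies in an $M$-block, and this block and its
$R+2$ neighbours on each side lie in one $(M+D)$-block. An $(M+D)$-block contains at least
$2^D$ $M$-blocks, so $\nu(Z_M)\ge1/2$ for large $M$. Fix a pair $(x,y)$ that lies in
infinitely many $Z_M$, satisfies Lemma 2 for all $C$, and is generic for the countably many
sets used below. We consider only large $M$ with $(x,y)\in Z_M$.

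By Lemma 1(b), all the gaps just mentioned equal $w_M(1)+O(1)$. Take the $M$-block of $x$
containing $0$ and the $M$-block of $y$ with the nearest starting time. The second is the
translate of the first by some $m_M$ with $|m_M|\le p_M/2+O(1)$. The next $R$ gaps of $x$ and
$y$ agree, since the first disagreement would give a break by Lemma 3. So we have $R+1$
consecutive $M$-blocks of $x$ whose translates by $m_M$ are blocks of $y$. Call them
{\it retained}, and let $J\ni0$ be the interval they span.

{\it Descent.} Fix a large $k_0$, independent of $M$. For $k=M-1,\dots,k_0$ write
$$m_{k+1}=\tau_kp_k+m_k,\qquad |m_k|\le p_k/2 .$$
By (\ref{p}), $|\tau_k|\le(q_k+1)/2$. In each retained $(k+1)$-block we {\it discard}:
\begin{itemize}
\item no $k$-blocks, if $\tau_k=0$;
\item all $k$-blocks, if $\tau_k\ne0$ and stage $k$ is short;
\item the first $\tau_k$, or the last $|\tau_k|$, according to the sign of $\tau_k$, if stage
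$k$ is long.
\end{itemize}
The others are retained. Their proportion $\rho_k$ is $1$, $0$ or $1-|\tau_k|/q_k$
respectively. By induction, the translate of a retained $k$-block by $m_k$ is a $k$-block
of $y$.

{\it The count.} The number of marked gaps between two retained $(k+1)$-blocks is at least
$1/(R+1)$ times the number of retained $(k+1)$-blocks. For $k+1=M$, one of the $R$ gaps is
marked. For $k+1<M$, look inside a retained $(k+2)$-block. If stage $k+1$ is short, we
retained nothing, or all of at most $R$ blocks, with a marked gap between two of them. If it
is long, we retained a run of at least two blocks, and all gaps in the run are marked.

If $\tau_k\ne0$, Lemma 4 applies at each such gap. It shows that the discarded $k$-blocks of
one neighbouring $(k+1)$-block consist of times of $C_0$-breaks of order $k$. This neighbour
is always on the same side, so different gaps give different blocks. Therefore at least the
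fraction $1/(R+1)$ of all discarded $k$-blocks consist of such times.

Discarded blocks of different orders are disjoint. Every $N$-block in $J$ is retained or lies
in a discarded block of order at least $N$. Hence, for $k_0\le N<M$,
\begin{equation}\label{count}
\Big(1-\prod_{k=N}^{M-1}\rho_k\Big)\,\#\{t\in J:T^tx\in X_N\}
\le(R+1)\,\#\{t\in J:(T^tx,T^ty)\in B_N\}.
\end{equation}

{\it The limit.} Let $M\to\infty$ along a subsequence on which each $m_k$ is eventually
constant. Dividing (\ref{count}) by $|J|$, we get
$$\Big(1-\prod_{k\ge N}\rho_k\Big)\mu(X_N)\le(R+1)\nu(B_N)\to0 .$$
So $\sum|\tau_k|/q_k\le\sum(1-\rho_k)<\infty$. Counting the times in retained $N$-blocks also
gives
$$\nu\{u_N(T^{m_N}y)=u_N(x)\ne*\}\ge\mu(X_N)-(R+1)\nu(B_N)\to1.\eqno\square$$

\section{Centralizer and factors}

We now prove Theorem 1.

{\bf Graphs.} Let $m=(m_k)$ be admissible. By (\ref{p}), for large $k$,
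$$|m_{k+1}|/p_{k+1}\le\tfrac23|m_k|/p_k+2|\tau_k|/q_k,$$
so $\sum|m_k|/H_k<\infty$. Also $\tau_k=0$ at all but finitely many short stages. By the
Borel--Cantelli lemma, for almost every $x$ and all large $k$, we can add $m_k$ to the level of
$x$ and $\tau_k$ to its column number without leaving the tower. The levels $u_k(x)+m_k$ are
then nested, and define a point $S_mx$ with
\begin{equation}\label{S}
u_k(S_mx)=u_k(x)+m_k\quad\text{for all large }k.
\end{equation}
For each $l$ we have $u_l(S_mx)=u_l(T^{m_k}x)$ for large $k$, so $S_m$ preserves $\mu$. It
commutes with $T$, and $S_mS_{m'}=S_{m+m'}$.

For $\nu$ and $m$ as in Lemma 5, we get $\nu\{u_k(y)=u_k(S_{-m}x)\ne*\}\to1$, because
$m_k=o(H_k)$. So $\nu$ is the graph of $S_{-m}$. An ergodic joining that is absolutely
continuous with respect to $\mu\times\mu$ is one of its ergodic components. This proves (i),
except for finiteness.

In particular, every element of $C(T)$ is some $S_m$. By (\ref{S}), $S_m$ determines the tail
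of $m$, and it is a power of $T$ exactly when $\tau_k=0$ eventually. This proves (iii).

\medskip
{\bf Compact subgroups.} We show that a compact subgroup $G\subset C(T)$ is trivial. Let
$V_k(\eps)$ be the set of $S\in G$ for which there is an integer $n$ with
$$|n|\le\eps H_k,\qquad \mu\{x\in X_k:u_k(Sx)=u_k(x)+n\}>1-\eps .$$
These sets are open and symmetric, and $V_k(\eps)V_k(\eps')\subset V_k(\eps+\eps')$, with the
integers $n$ adding. By (\ref{S}), each $S\in G$ lies in $V_k(1/10)$ for all large $k$. So for
large $k$ this set has Haar measure greater than $1/2$, and hence $G=V_k(1/5)$. The integer
$n=n_k(S)$ is then unique and additive in $S$. A bounded homomorphism $G\to\Z$ vanishes. For
$S=S_m$ we have $n_k(S)=m_k$ for large $k$, so $S=Id$.

\medskip
{\bf Factors.} A factor with an atom is finite. The relatively independent joining over a
non-atomic factor is carried by a $\mu\times\mu$-null set, so almost all its ergodic components
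are graphs. By Veech's theorem (\cite{V}, see also \cite{JR1}), a factor with this property
consists of the sets fixed by a compact subgroup of $C(T)$. So it is the whole
$\sigma$-algebra, and (ii) follows.

The spectrum of $T$ is not discrete, since otherwise the closure of $\{T^n\}$ would be a
non-trivial compact group. So the Kronecker factor is finite, and $\mu\times\mu$ has finitely
many ergodic components.

A totally ergodic $T$ is therefore weakly mixing, prime and 2-simple. Its spectrum is singular,
as is that of every construction with $\sum r_j^{-2}=\infty$ \cite{KR}. For weakly mixing maps
with singular spectrum, pairwise independent joinings are products \cite{H}. Hence $T$ is
simple. If $(q_k)$ is bounded, (iii) gives MSJ. Otherwise $T^{p_k}\to Id$ along any
subsequence with $q_k\to\infty$. \hfill$\square$

\section{Neither bound can be relaxed}

\st{THEOREM 2}{Let $\psi(j)\ge3$ and $\psi(j)\to\infty$. There is a mildly mixing map $T$
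without MSJ which is given by each of the following:

(a) a construction with $r_j=3$ and spacers $(0,k_j,0)$, where $1\le k_j\le\psi(j)$;

(b) a construction with $r_j\le\psi(j)$ and all $s_j(i)\in\{0,1\}$.}

Decreasing $\psi$, we may assume that it is non-decreasing and $\psi(j)\le j+2$. Consider all
constructions (a) with $h_1=1$. They have finite measure, and $h_j\ge3^{j-1}$. Write
$Uf=f\circ T$.

\st{LEMMA 6}{If $U^{m_i}f\to f$ with $m_i\to\infty$, then $U^{k_{j_i}}f\to f$ for some
$j_i\to\infty$.}

Proof. For $m=m_i$ choose $j$ with $h_j/2<m\le h_{j+1}/2$. Put $k=k_j$ and $m'=m-h_j$, so that
$|m'|\le(h_j+k)/2$. Let $g$ be the projection of $f$ on the span of the levels of $X_{j-2}$.
Then $g\to f$ and $\eps=\|U^mg-g\|\to0$. Let $g(v)$ be its value on level $v$ of $X_j$.

Let $J$ be the interval of all $v$ for which $v$, $v-k$ and $v-m'$ lie in $[0,h_j)$. For
$v\in J$, the map $T^m$ sends level $v-m'$ of column 1 to level $v$ of column 2. It sends
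level $v-m'$ of column 2 to level $v-k$ of column 3. Hence
$$\mu(E_j)\sum_{v\in J}|g(v)-g(v-k)|^2\le6\eps^2 .$$
Since $|J|\ge h_j/2-2k$, for large $j$ the interval $J$ contains one of the nine copies of
$X_{j-2}$. So the integral of $|g-U^{-k}g|^2$ over the levels $k,\dots,h_{j-2}-1$ of $X_{j-2}$
is at most $54\eps^2$. The measure of the remaining set tends to zero. \hfill$\square$

\medskip
In particular, if $k_j=1$ eventually, then $T$ is mildly, hence weakly, mixing.

\medskip
{\bf Spectral notation.} Define $\sigma_l$ by
$\int z^nd\sigma_l=\mu(E_l\cap T^{-n}E_l)/\mu(E_l)$. The probability
$\sigma=\sum_{l\ge1}2^{-l}\sigma_l$ has the maximal spectral type of $U$. For $j\ge l$, the
parameters $k_1,\dots,k_{j-1}$ determine $\int z^nd\sigma_l$ up to $|n|3^{l-j}$. So each Fourier
coefficient of $\sigma$ depends continuously on the sequence $(k_j)$. Put
$$\|F\|_N=\max_{|n|\le N}\Big|\int z^nF\,d\sigma\Big| .$$
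Then $\|\bar F\|_N=\|F\|_N$, and $\|GF\|_N\le\|F\|_{N+d}$ if $G$ is a convex combination of
powers $z^n$ with $|n|\le d$.

Suppose $k_j=\dots=k_{j+L-1}=k$. For fixed $k$ and $N$, uniformly in all other parameters,
\begin{equation}\label{avg}
\big\|z^{h_j}-\tfrac12(1+z^{-k})\big\|_N\le3^{-L}+o(1),\qquad j\to\infty .
\end{equation}
Indeed, the gap $\gamma$ after the $j$-block of $x\in X_j$ is independent of $u_j(x)$. It takes
each of the values $0,k$ with probability at least $(1-3^{-L})/2$. For these values,
$T^{h_j+n}x$ and $T^{n-\gamma}x$ lie in the same level of $X_j$, unless $u_j(x)$ is within
$|n|+k$ of an end. So for $\sigma_l$, $l\le j$, the error is at most
$3^{-L}+2(|n|+k+1)3^{l-j}$. It is at most $1$ for all $l$. Summing over $l$ gives (\ref{avg}).

We choose $(k_j)$ by extending a finite initial segment. To {\it insert $k$} means to append
a run of 1's, as long as we wish, followed by $L$ copies of $k$. Every estimate obtained at a
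finite step will hold for all continuations of the current segment. For a finite set
$M\subset\Z$ put $P_M=|M|^{-1}\sum_{a\in M}z^a$.

\st{LEMMA 7}{Let $|M|\ge2$ be a power of two, and $Q$ a real-valued trigonometric polynomial.
Suppose $\|z^{a-b}-Q\|_N\le\eps$ for all distinct $a,b\in M$. Given $N'$ and $\delta>0$, finitely
many insertions yield an arbitrarily large integer $c$ with $\|z^c-P_M\|_{N'}<\delta$. Each
inserted $k$ satisfies $\|z^k-Q\|_N\le2\eps$.}

Proof. Take $a>b$ in $M$ and insert $k=a-b$, with the copies of $k$ starting at stage $j$. Put
$c=a+h_j$. By (\ref{avg}), we can make $z^c-\frac12(z^a+z^b)$ as small as we wish in any given
seminorm. Replace $a,b$ by $c$. For any other element $a'$, the function $z^{c-a'}$ is then close
to the average of $z^{a-a'}$ and $z^{b-a'}$. So the hypothesis persists, with $\eps$ increased by
an arbitrarily small amount. Pair off all elements of $M$ in this way, then pair off the new
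elements, and so on. After $|M|-1$ replacements one element remains, and it has the required
property. \hfill$\square$

\medskip
{\bf The induction.} We construct finite sets $M_n$ of non-negative integers, with $|M_n|\ge2$
a power of two. Writing $P_n=P_{M_n}$, we require
\begin{equation}\label{ind}
\big\|z^{a-b}-|P_{n-1}|^2\big\|_n\le2/n\qquad(a,b\in M_n,\ a\ne b).
\end{equation}
Start with $P_0=1$, $\eta_0=1$ and $M_1=\{0,1\}$, for which (\ref{ind}) is trivial. Suppose
$M_n$ is given.

For the continuation by 1's, $\sigma$ has no atoms except $1$. Also $|P_n|<1$ off a finite set.
So for some integer $t_n\ge1$,
\begin{equation}\label{t}
\int|1-z|^2|P_n|^{2t_n}d\sigma<1/n .
\end{equation}
Append so many 1's that (\ref{t}) holds for all continuations. Choose $l_n\ge3$ with
$3^{l_n-1}>n+\max M_n$, and put
$$\eta_n=\min\big(\eta_{n-1}/2,\ (16\,n\,t_n2^{l_n})^{-1}\big).$$
Take a power of two $K\ge8/\eta_n^2$, and $\delta=\min(1/(n+1),\eta_n^2/4)$. Apply Lemma 7 to
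$M_n$, with $Q=|P_{n-1}|^2$, $K$ times in succession. We get $0=c_0<c_1<\dots<c_K$ with
$$\|z^{c_i}-P_n\|_{n+1+\max M_n+c_{i-1}}<\delta\qquad(1\le i\le K).$$
Put $M_{n+1}=\{c_1,\dots,c_K\}$. For $i>i'\ge1$ the identity
$$z^{c_i-c_{i'}}-|P_n|^2=(z^{c_i}-P_n)z^{-c_{i'}}+P_n\overline{(z^{c_{i'}}-P_n)}$$
gives (\ref{ind}) for $n+1$. The inner product of $z^{c_i}-P_n$ and $z^{c_{i'}}-P_n$ is at most
$2\delta$ in modulus. Hence
$$\|P_{n+1}-P_n\|^2_{L_2(\sigma)}\le4/K+2\delta\le\eta_n^2 .$$

For the resulting map $T$, the polynomials $P_n$ converge in $L_2(\sigma)$ to some $\varphi$, with
$|\varphi|\le1$ and $\|\varphi-P_n\|_{L_2(\sigma)}\le2\eta_n$. By (\ref{t}),
$\int|1-z|^2|\varphi|^{2t_n}d\sigma\le2/n$. Thus
\begin{equation}\label{phi}
|\varphi(z)|<1\quad\text{for $\sigma$-almost all }z\ne1 .
\end{equation}

{\bf Mild mixing.} Every $k$ inserted at step $n$ satisfies $\|z^k-|P_{n-1}|^2\|_n\le4/n$. So
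$U^{k_j}\to|\varphi|^2(U)$ weakly along the stages with $k_j\ne1$. If $U^{m_i}f\to f$, Lemma 6
gives $Uf=f$ or $|\varphi|^2(U)f=f$. By (\ref{phi}) and ergodicity, $f$ is constant.

\medskip
{\bf Absence of MSJ.} The operator $\varphi(U)=\lim P_n(U)$ is Markov and commutes with $U$.
Under MSJ it would equal $\beta\Theta+\sum\beta_iU^i$, with non-negative coefficients of sum
$1$. Here $\Theta$ is the projection on constants. The Fourier coefficients of $\sigma_l$ vanish
at $0<|m|<h_l$. So for $l=l_n$ and $n\ge|i|$,
$$\beta_i\le\int z^{-i}\varphi\,d\sigma_l\le|M_n|^{-1}+2^{l/2}\cdot2\eta_n\to0 .$$
Then $\varphi(U)=\Theta$, and for $l=l_1$ we get $\int\varphi\,d\sigma_l=\mu(E_l)\le1/9$. But
$\int P_1d\sigma_l=1/2$, so $\int\varphi\,d\sigma_l\ge1/2-2^{l/2}\cdot2\eta_1\ge3/8$. This
contradiction proves (a).

\medskip
{\bf Bounded spacers.} In the $i$-th insertion, $k$ and $L$ are fixed before the length of the
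run of 1's. Choose $L_0$ with $3k\,3^{-L_0}\le2^{-i}$, and $j_0$ with
$\psi(j_0)\ge3^{L_0+L}$. Make the run longer than $j_0+L_0$. Merge its last $L_0$ stages and the
following $L$ stages into one stage. The new cuts are bounded by $\psi$.

In a merged stage, each gap $k>1$ is followed by a group of $3^{L_0}$ columns whose 1st, 4th,
7th, \dots\ gaps are $0$. Move $k-1$ spacers from the gap $k$ to the first $k-1$ of these zero
gaps, one to each. Now all gaps are $0$ or $1$. Heights and cuts are unchanged, and the fraction
of displaced columns is at most $2^{-i}$. By the Borel--Cantelli lemma, almost every point of
either construction eventually lies in undisplaced columns. Its level numbers then define a
point of the other construction. This correspondence is an isomorphism, and (b) follows.
\hfill$\square$

\section{A joining that is not a limit of off-diagonals}

\st{THEOREM 3}{There are a weakly mixing rank-one map $T$, disjoint sets $F_0,F_1,F_2$ and an
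ergodic self-joining $\nu$ such that
$$\sum_a\nu(F_a\times F_a)=0,\qquad \sum_a\mu(F_a\cap T^{-m}F_a)\ge\frac1{50}
\quad\text{for all }m\in\Z .$$
Thus $\nu$ is not even in the closed convex hull of the off-diagonals.}

The orbits will consist of two kinds of periodic regions, built from almost the same word. In
each kind some shift changes every letter, but no shift does so in both.

\medskip
{\bf Two periodic words.} Let $n=4^s$ and $\ell=8^s$. Given signs
$\eps_0,\dots,\eps_{n-1}$, define in $\Z/3\Z$
$$c_u=\eps_0+\dots+\eps_{u-1},\qquad d_u=c_u-\eps_u .$$
The values $c_u,d_u,c_{u+1}$ are distinct. Two different symbols from such a triple are called
{\it adjacent}. Put
$$A=c_0\dots c_{n-1}\ d_0\dots d_{n-1}\ c_1\dots c_n,\qquad
B=c_1\dots c_{n-1}\ d_0\dots d_{n-2}\ c_0\dots c_{n-2}.$$
Their lengths are $3n$ and $3(n-1)$. Observe:

\smallskip
$(*)$ \ deleting the first letter and the last two letters of $A$ gives a word that differs from
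$B$ in at most one place.
\smallskip

Extend $A$ and $B$ periodically. For $a=0,1,2$ define a word $V^a$ of length $2\ell$ by
$$V^a(i)=A(i+an),\qquad V^a(\ell+i)=B(i+a(n-1))\qquad(0\le i<\ell).$$
For every $i$, the letters $V^0(i),V^1(i),V^2(i)$ are distinct.

Let $t\ne0$. The {\it direct family} of shift $t$ is the set of $i$ for which $i$ and $i+t$ lie in
the same half of $[0,2\ell)$. The {\it cross family} is the set of $i$ for which they lie in
different halves.

\st{LEMMA 8}{Given $\eta>0$, for all large $s$ the signs can be chosen so that, for all $a,b$, all
$t\ne0$, and either family $I$ of shift $t$,
$$\#\{i\in I:V^a(i)=V^b(i+t)\}\ge|I|/24-\eta\ell .$$}

Proof. Split $I$ into $O(\ell/n)$ stretches, on each of which both words stay inside one third
of a period. On a stretch we compare $c_u$ or $d_u$ with $c_{u+e}$ or $d_{u+e}$, for a fixed $e$
and $u$ in an interval. Altogether there are $O(n^3)$ possible comparisons of this form.

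Choose the signs independently and uniformly. The difference of two distinct non-adjacent
symbols is a combination of at least two consecutive signs, with coefficients $\pm1$ modulo 3.
Given all signs before the last two of these, it vanishes with probability at least $1/4$.
Apply Azuma's inequality separately to even and odd $u$. A non-adjacent stretch of length
$\lambda$ has at least $\lambda/4-n^{2/3}$ agreements, except with probability
$O(\exp(-\kappa n^{1/3}))$ for an absolute $\kappa>0$. So some choice of signs works for all
stretches. It remains to show that at least $|I|/6-o(\ell)$ compared pairs are non-adjacent.

The symbol $A(i)$ has index $i\bmod n$ or $(i\bmod n)+1$. The same holds for $B$ with $n-1$. So
for an adjacent pair these residues differ by at most $2$.

In a cross family we compare $A(i+\alpha)$ with $B(i+\beta)$, for fixed $\alpha,\beta$. Write
$i+\alpha=jn+u$ and $i+\beta=j'(n-1)+u'$, where $u,u'$ are the residues. Then
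$j'\equiv\alpha-\beta-(u-u')\pmod n$. Since $j'$ runs through fewer than $n$ consecutive values,
adjacency occurs for at most five values of $j'$. This gives at most $5n=o(\ell)$ places.

In a non-empty direct family, $0<|t|<\ell<n(n-1)$. So $t$ is not divisible by both $n$ and $n-1$.
Suppose $n\nmid t$. On the first half we compare $A$ with its shift by some $t'\equiv t\pmod n$.
There are no adjacent pairs unless $t'=jn+e$ with $0<|e|\le2$. In that case:
\begin{itemize}
\item If $j\equiv0\pmod3$, the pairs $(d_u,d_{u+e})$ are non-adjacent.
\item If $j\equiv1$, we meet the pairs $(c_u,d_{u+e})$, adjacent only for $e\in\{0,-1\}$, and the
pairs $(c_{u+1},c_{u+e})$, adjacent only for $e\in\{0,2\}$. One of these kinds is non-adjacent.
\item The case $j\equiv-1$ follows by exchanging the two words.
\end{itemize}
So each period contains at least $n-2$ non-adjacent pairs, which gives $|I|/6-o(\ell)$ in total.
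If $(n-1)\nmid t$, argue in the same way with $B$. For $j\equiv1$ the pairs are
$(c_{u+1},d_{u+e})$, adjacent for $e\in\{0,1\}$, and $(c_u,c_{u+1+e})$, adjacent for
$e\in\{0,-2\}$. \hfill$\square$

\medskip
{\bf The map.} Take $\eta_N>0$ with $\sum\eta_N\le1/200$. Choose corresponding words $V_N^a$ by
Lemma 8, with $s_N\to\infty$. Let $T_0$ be the construction on $Y$ with towers $Y_N$ of heights
$$p_1=1,\qquad p_{N+1}=2\ell_Np_N+1,$$
obtained by cutting into $2\ell_N$ columns and putting one spacer in the middle. It is a map of
the type considered in \cite{JR2}. As $\ell_N$ is a power of two, each stage splits into stages
with two columns, so $T_0$ is bounded. Taking the $s_N$ large, we make the measure of $Y_1$ at
least $9/10$.

Let $X=Y\times\Z/3\Z$, with the uniform measure on the fibres. Define labels $\lambda_N$ over $Y_N$,
bijective on each fibre, as follows. Over $Y_1$, the label $\lambda_1$ is the second coordinate.
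Over the new spacer of stage $N$, so is $\lambda_{N+1}$. Over column $i$ of stage $N$, define
$\lambda_{N+1}$ by
$$\lambda_N=V_N^{\lambda_{N+1}}(i).$$
Let $T$ cover $T_0$ and preserve $\lambda_N$ while climbing $Y_N$. These rules are consistent and
define an automorphism of $X$. Let $\xi_N$ be the partition by the values of $(u_N,\lambda_N)$,
with one more atom outside $Y_N$. These partitions increase to the partition into points.

\medskip
{\bf Rank one.} Inside an $(N+1)$-block, the labels of the $N$-blocks spell one of the words
$V_N^a$. By $(*)$, all but $O(n_N+\ell_N/n_N)=o(\ell_N)$ letters of $V_N^a$ are covered by disjoint
copies of $B$, each inside one half and correct except possibly at one fixed place. These copies
form a Rokhlin tower of height $3(n_N-1)p_N$, whose measure tends to $1$. All but $p_N$ of its
levels lie in single atoms of $\xi_N$. So the levels approximate every set, and $T$ has rank one.
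In particular, $T$ is ergodic.

\medskip
{\bf Weak mixing.} Apply Lemma 8 with $t=1$ and $a=b$. It shows that $x$ and $T^{p_N}x$ lie in the
same atom of $\xi_N$ with probability bounded away from zero. Approximating an eigenfunction $f$,
$|f|=1$, by $\xi_N$-measurable functions, we see that its eigenvalue satisfies $\zeta^{p_N}\to1$.
If $\zeta$ is a root of unity, then $\zeta^{p_N}=1$ for large $N$, and $p_{N+1}\equiv1\pmod{p_N}$
gives $\zeta=1$. So $T_0$ is totally ergodic, and weakly mixing by Theorem 1. For any $\zeta$, the
product of $f$ over a fibre is an eigenfunction of $T_0$ with eigenvalue $\zeta^3$. Hence
$\zeta^3=1$, and so $\zeta=1$.

\medskip
{\bf The off-diagonals.} Put $F_a=Y_1\times\{a\}$. The case $m=0$ is trivial, so let $m\ne0$. Let
$G$ be the set of $x$ such that $x$ and $T^mx$ both lie over $Y_1$. Then $\mu(G)\ge4/5$. For
$x\in G$, the equality $u_N(x)=u_N(T^mx)$ holds for $N=1$ and fails when $p_N>|m|$. Let $G_N$ be the
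part of $G$ where $N$ is the last index for which it holds. Let $G_N'\subset G_N$ be the part where
also $\lambda_N(x)=\lambda_N(T^mx)$. On $G_N'$ the two points lie in the same atom of $\xi_N$, hence
in the same $F_a$.

Consider an $(N+1)$-block of $x$ and an $(N+1)$-block of $T^mx$ that overlap but do not coincide.
Column $i$ starts at height $ip_N$ in the first half and $ip_N+1$ in the second. So the $N$-blocks
common to the two are indexed by at most one direct family and one cross family, with non-zero
shifts. Each $(N+1)$-block of $x$ overlaps at most two of $T^mx$, which gives at most four families
among its $2\ell_N$ columns.

Visits to $G_N$ are exactly the times over $Y_1$ in these common $N$-blocks. All $N$-blocks contain
equally many times over $Y_1$. So Lemma 8 and the ergodic theorem give
$\mu(G_N')\ge\mu(G_N)/24-2\eta_N$. Summing over $N$,
$$\sum_a\mu(F_a\cap T^{-m}F_a)\ge\frac1{30}-\frac1{100}>\frac1{50}.$$

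{\bf The joining.} Choose a random point of $Y$, and then a uniformly random ordered pair of
distinct points in its fibre. This is a self-joining of $T$ that gives measure zero to each
$F_a\times F_a$. Almost every ergodic component $\nu$ of it is a self-joining with the same
property. \hfill$\square$

\section{Related problems}

1. The map of Theorem 3 has a non-trivial proper factor. Is every ergodic self-joining of a mildly
mixing rank-one map a limit of off-diagonals?

\smallskip\noindent
2. Two totally ergodic bounded constructions are isomorphic or disjoint. How can this be decided
from their normal forms? For commensurate non-rigid constructions see \cite{D,GH2}.

\end{document}
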